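\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Real}{Re}

\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\QQ}{{\mathbf{Q}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\Fq}{\FF_q}

\begin{document}

\title[Point counts that determine an isogeny class]
{The number of point counts needed to determine an isogeny class of
abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N(g)$ be the least $N$ such that, for all large $q$, the integers
$\#A(\Fq),\ldots,\#A(\FF_{q^N})$ determine the isogeny class of every
$g$-dimensional abelian variety $A$ over $\Fq$. Chidambaram and Keller
proved that $N(g)\le g$, computed $N(g)$ for $g\le 4$, and asked whether
$N(5)=N(6)=4$. We show that the answer is yes. We also show that
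$N(7)=5$ and that $N(8)$ is $5$ or $6$.

In general, we prove that $N(g)<g$ whenever $g$ is not a power of $2$,
and that $g-N(g)$ tends to infinity on a set of density $1$. These
general bounds are valid for all $q\ge 10^6g^4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

By a theorem of Tate~\cite{Tate1966}, the isogeny class of a
$g$-dimensional abelian variety $A$ over $\Fq$ is determined by its Weil
polynomial $f_A$, the characteristic polynomial of Frobenius. The
numbers of points of $A$ over the extensions of $\Fq$ are the cyclic
resultants of this polynomial:
\begin{equation}
\label{E:resultant}
 \#A(\FF_{q^k}) = \prod_{\zeta^k=1} f_A(\zeta).
\end{equation}
Taken all together, these numbers give the zeta function of $A$, and so
they determine $f_A$. This paper is about how many of them are needed.

The recovery of a complex polynomial from its cyclic resultants has been
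studied by Fried~\cite{Fried} and by Hillar and Levine~\cite{HL}, among
others. For Weil polynomials the problem arose in 2006, in Kedlaya's
quantum algorithm for the zeta function of a curve.
Kedlaya~\cite[\S8]{Kedlaya} showed that the first $2g$ point counts are
enough when $q$ is large. Recently, Chidambaram and Keller~\cite{CK}
showed that the first $g$ are enough provided that
\[ q > \bigl(16g^3p(2g)\bigr)^{2g+2}, \]
where $p(\cdot)$ is the partition function.

Following~\cite{CK}, let $N(g)$ be the least integer $N$ such that, for
all sufficiently large $q$, any two $g$-dimensional abelian varieties
over $\Fq$ with the same first $N$ point counts are isogenous. Thus
$N(g)\le g$. Chidambaram and Keller found that
\[ N(1)=1,\qquad N(2)=2,\qquad N(3)=2,\qquad N(4)=4. \]
They left the value of $N(g)$ open for $g\ge 5$. On the basis of
computations they asked whether $N(5)=N(6)=4$, and they also asked how
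$N(g)/g$ behaves as $g$ grows. We answer the first question, and go
somewhat further, by proving that
\[ N(5)=4,\qquad N(6)=4,\qquad N(7)=5,\qquad 5\le N(8)\le 6. \]
We do not settle the second question. We do, however, improve the bound
$N(g)\le g$ for every $g$ that is not a power of $2$.

Like Kedlaya and like Chidambaram and Keller, we expand the logarithm of
a point count in terms of the power sums of the Frobenius eigenvalues,
and we use the fact that these power sums are integers. Those authors
recover the power sums one at a time by rounding. We compare two
varieties directly instead. If their power sums first differ at index
$r$, then only the indices from $r$ to $\min(2r,g)$ make a significant
contribution to the difference of the logarithms. We prove this in
Section~\ref{S:tail}.

Each equality of point counts then gives an approximate linear relation
among finitely many unknowns, and the coefficients of the relation
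depend only on divisibility among the indices. In
Section~\ref{S:divisors} we show that the first $K$ of these relations
force the two varieties to be isogenous, provided that the interval
$(K,g]$ is short and contains at most one prime and no power of~$2$. The
argument needs only $q\ge 10^6g^4$.

Dimension $8$ is not covered by this criterion, and we treat it
separately in Section~\ref{S:eight}. In Section~\ref{S:examples} we
construct, for every $q\ge 9$, two non-isogenous abelian sevenfolds over
$\Fq$ with the same first four point counts. We collect the consequences
for $N(g)$ in Section~\ref{S:results}.

\section{Differences of power sums}
\label{S:tail}

Throughout this section, $A$ and $B$ are non-isogenous abelian varieties
of dimension $g$ over $\Fq$. The roots $\alpha_1,\ldots,\alpha_{2g}$ of
$f_A$ have absolute value $\sqrt q$, they are permuted by
$\alpha\mapsto q/\alpha$, and their product is $q^g$. We set
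\[
 s_n(A)=\sum_{i=1}^{2g}\alpha_i^n \qquad\text{and}\qquad
 L_A(T)=\prod_{i=1}^{2g}\Bigl(1-\frac{\alpha_iT}{q}\Bigr)
       =\sum_{n=0}^{2g}a_nT^n .
\]
Then $q^na_n$ is the coefficient of $T^{2g-n}$ in $f_A$, so that
\[
 a_n\in q^{-n}\ZZ,\qquad
 |a_n|\le\binom{2g}{n}q^{-n/2},\qquad
 a_{2g-n}=q^{n-g}a_n .
\]
We define $s_n(B)$ and $L_B$ in the same way, and we put
\[
 x_n=\frac{s_n(A)-s_n(B)}{nq^n},\qquad
 X(T)=\sum_{n\ge1}x_nT^n,\qquad
 L_B(T)-L_A(T)=\sum_{n=0}^{2g}d_nT^n .
\]
For $|T|<\sqrt q$ we have $L_B=L_A\exp X$. We also have
\begin{equation}
\label{E:basic}
 nq^nx_n\in\ZZ,\qquad |x_n|\le 4g\,q^{-n/2},\qquad
 d_{2g-n}=q^{n-g}d_n .
\end{equation}

Since $\#A(\FF_{q^k})=q^{gk}\prod_i(1-\alpha_i^k/q^k)$, taking
logarithms gives Kedlaya's identity
\[
 \log\frac{\#A(\FF_{q^k})}{q^{gk}}
   =-k\sum_{j\ge1}\frac{s_{jk}(A)}{jk\,q^{jk}} .
\]
Therefore $A$ and $B$ have the same number of points over $\FF_{q^k}$ if
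and only if
\begin{equation}
\tag{$R_k$}
 x_k+x_{2k}+x_{3k}+\cdots=0 .
\end{equation}

By Tate's theorem, $L_A\ne L_B$. Let $r$ be the least index with
$x_r\neq0$; we call $r$ the \emph{first discrepancy} of $A$ and $B$. The
relation $L_B=L_A\exp X$ shows that $r$ is also the least index with
$d_r\ne0$, and that $d_r=x_r$. It follows that $r\le g$ and that
$q^rx_r$ is a nonzero integer.

\begin{proposition}
\label{P:tail}
Let $m=\min(2r,g)$, and set
\[ \rho=\max_{r\le n\le m}|x_n|
   \qquad\text{and}\qquad \tau=\sum_{n>m}|x_n| . \]
If $q\ge 64g^2$, then $\tau\le 168\,g\rho/\sqrt q$.
\end{proposition}

\begin{proof}
Suppose first that $2r\le g$. We have $\rho\ge|x_r|\ge q^{-r}$, so
\eqref{E:basic} gives
\[
 \tau\le 4g\sum_{n>2r}q^{-n/2}\le 8g\,q^{-r-1/2}\le 8g\rho/\sqrt q .
\]

Now suppose that $2r>g$, so that $m=g$. Then $X^2$ is divisible by
$T^{g+1}$, and hence $L_B-L_A\equiv L_AX\bmod T^{g+1}$. Since
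$\sum|a_n|\le(1+q^{-1/2})^{2g}\le e^{1/4}$, we find that
\[ |d_n|\le e^{1/4}\rho\qquad\text{for $n\le g$.} \]

Let $R=\sqrt q/(4g)$, and note that $2\le R<\sqrt q$. For $n\le g$ we
have
\[ |d_{2g-n}|R^{2g-n}=|d_n|R^n(R^2/q)^{g-n}\le|d_n|R^n . \]
On the circle $|T|=R$ we therefore have
\[
 |L_B-L_A|\le 2e^{1/4}\rho\sum_{n=0}^{g}R^n\le 4e^{1/4}\rho R^g .
\]
On the same circle, $|L_A|$ and $|L_B|$ are both at least
$(1-1/(4g))^{2g}\ge1/2$, so
\[
 |\Real X|=\bigl|\log|L_B|-\log|L_A|\bigr|
   \le 2|L_B-L_A|\le 8e^{1/4}\rho R^g .
\]
For every $n\ge1$ we have
\[
 x_nR^n=\frac1\pi\int_0^{2\pi}
        \Real X(Re^{i\theta})\,e^{-in\theta}\,d\theta ,
\]
and since $16e^{1/4}<21$ this shows that $|x_n|\le 21\rho R^{g-n}$.
Summing over $n>g$, we obtain
\[ \tau\le\frac{21\rho}{R-1}\le\frac{42\rho}{R}
       =\frac{168\,g\rho}{\sqrt q}. \qedhere \]
\end{proof}

\section{Divisors in short intervals}
\label{S:divisors}

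In this section we prove our general upper bound.

\begin{theorem}
\label{T:general}
Let $K$ and $g$ be positive integers with $K\le g$ and
$(g-K)^2\le K+1$, and suppose that the interval $(K,g]$ contains at most
one prime. Let $A$ and $B$ be $g$-dimensional abelian varieties over
$\Fq$, where $q\ge10^6g^4$, and suppose that
\[ \#A(\FF_{q^k})=\#B(\FF_{q^k})\qquad\text{for $1\le k\le K$.} \]
\begin{itemize}
\item[(a)] If $A$ and $B$ are not isogenous and $r$ is their first
           discrepancy, then $2r$ is a power of $2$ that lies in
           $(K,g]$.
\item[(b)] In particular, if $(K,g]$ contains no power of $2$, then $A$
           and $B$ are isogenous.
\end{itemize}
\end{theorem}

\begin{remark}
When $K=g$ the interval is empty, and we recover the main theorem
of~\cite{CK} with a lower bound on $q$ that is polynomial in $g$.
\end{remark}

Given Proposition~\ref{P:tail}, what remains is a statement of linear
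algebra.

\begin{lemma}
\label{L:divisors}
Let $K$ and $g$ be as in Theorem~\textup{\ref{T:general}}. Let $r$ be an
integer with $1\le r\le g$ such that $2r$ is not a power of $2$ lying in
$(K,g]$, and let $m=\min(2r,g)$. Suppose $x_r,\ldots,x_m$ and $\tau$ are
real numbers such that
\begin{equation}
\tag{$I_k$}
 \Bigl|\sum_{r\le n\le m,\ k\mid n}x_n\Bigr|\le\tau
\end{equation}
for $1\le k\le K$. Then $|x_n|\le4g\tau$ for $r\le n\le m$.
\end{lemma}

\begin{proof}
The inequality $(g-K)^2\le K+1$ implies that $g\le2K$. Call an index
$n\in[r,m]$ \emph{special} if it is a prime greater than $K$, or if
$m=2r$ and $n\in\{r,2r\}$. Let $U$ be the set of all other indices in
$[r,m]$. We begin by bounding $x_n$ for $n\in U$.

Every $n\in U$ satisfies $2n>m$. So if $n\in U$ and $n\le K$, then
$(I_n)$ says simply that $|x_n|\le\tau$.

Suppose $n\in U$ and $n>K$. Then $n$ is composite, and its largest
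proper divisor $k$ satisfies
\[ g-K\le\sqrt{K+1}\le\sqrt n\le k\le g/2\le K . \]
Hence $n$ is the only multiple of $k$ in $(K,g]$. If $m=2r$, then $2r$
is an element of $(K,g]$ different from $n$, so $k$ divides neither $2r$
nor $r$. It follows that the multiples of $k$ in $[r,m]$ other than $n$
all lie in $U$ and are at most $K$. There are at most
$n/k-1\le\sqrt g-1$ of them, so $(I_k)$ gives $|x_n|\le\sqrt g\,\tau$.

If $K<g$ then $g-K\le\sqrt{K+1}\le\sqrt g$. In every case, therefore,
\begin{equation}
\label{E:U}
 \sum_{n\in U}|x_n|\le K\tau+(g-K)\sqrt g\,\tau\le2g\tau .
\end{equation}

We turn to the special indices. Suppose $m=2r$. Then $r\le g/2\le K$,
and $(I_r)$ says that
\begin{equation}
\label{E:pair}
 |x_r+x_{2r}|\le\tau .
\end{equation}
If $2r\le K$, then $(I_{2r})$ gives $|x_{2r}|\le\tau$. If $2r>K$, let
$k$ be the largest power of $2$ that divides $2r$. By hypothesis
$k\ne2r$, so $2\le k\le r\le K$. The integer $k$ divides neither $r$ nor
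any prime greater than $K$, so $2r$ is the only special index that
appears in $(I_k)$. Thus $|x_{2r}|\le(2g+1)\tau$ by~\eqref{E:U}. In both
cases, \eqref{E:pair} shows that $|x_r|$ and $|x_{2r}|$ are at most
$(2g+2)\tau$.

Finally, suppose $[r,m]$ contains a prime $\ell>K$. There is only one
such prime, and if $m=2r$ it is equal to neither $r$ nor $2r$. We
combine $(I_1)$ with~\eqref{E:U}, and also with~\eqref{E:pair} if
$m=2r$, to find that $|x_\ell|\le(2g+2)\tau$. Since $2g+2\le4g$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:general}}]
It is enough to prove~(a). Suppose $A$ and $B$ are not isogenous, and
define $x_n$, $r$, $m$, $\rho$, and $\tau$ as in Section~\ref{S:tail}.
For each $k\le K$, the relation $(R_k)$ implies the inequality $(I_k)$.
If $2r$ were not a power of $2$ lying in $(K,g]$, then
Lemma~\ref{L:divisors} and Proposition~\ref{P:tail} would give
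\[ \rho\le4g\tau\le\frac{672\,g^2}{\sqrt q}\,\rho\le0.672\,\rho . \]
This is impossible, because $\rho\ge|x_r|>0$.
\end{proof}

\section{Abelian eightfolds}
\label{S:eight}

Some exception for powers of $2$ is necessary in
Theorem~\ref{T:general}, because $N(2)=2$ and $N(4)=4$. In this section
we show that the next power of $2$ behaves differently.

\begin{proposition}
\label{P:eight}
If $q$ is sufficiently large, then any two $8$-dimensional abelian
varieties over $\Fq$ with the same first six point counts are isogenous.
\end{proposition}

We first set some notation, which we will use again in
Section~\ref{S:examples}. For $j\ge1$ let
\[ C_j=T^j+(q/T)^j . \]
If $A$ has dimension $g$, then the Laurent polynomial $h_A=T^{-g}f_A$
has the form
\begin{equation}
\label{E:h}
 C_g+b_1C_{g-1}+\cdots+b_{g-1}C_1+b_g ,
\end{equation}
where $b_n=q^na_n$ is an integer. Let $\omega$ be a primitive cube root
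of unity. By~\eqref{E:resultant}, the numbers of points of $A$ over the
extensions of degree $1$, $2$, $3$, $4$, and $6$ carry the same
information as the five nonzero numbers
\begin{equation}
\label{E:values}
 h_A(1),\quad h_A(-1),\quad |h_A(\omega)|,\quad
 |h_A(i)|,\quad |h_A(-\omega)| .
\end{equation}
The same is true of the first three entries of the two lists, and of the
first four. We will also use the fact that complex numbers $u$ and $v$
satisfy $|u+v|=|u-v|$ if and only if $\Real(\overline v u)=0$.

\begin{proof}[Proof of Proposition~\textup{\ref{P:eight}}]
Suppose $A$ and $B$ are non-isogenous eightfolds with the same first six
point counts. We use the notation of Section~\ref{S:tail}. All implied
constants below are absolute, and we assume that $q$ is large. We will
make repeated use of~\eqref{E:basic}.

Theorem~\ref{T:general}(a), with $K=6$, shows that $r=4$. So
$x_1=x_2=x_3=0$, and $x_4=cq^{-4}$ for a nonzero integer $c$.

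Subtracting $(R_4)$ and $(R_6)$ from $(R_2)$, and reading off $(R_5)$,
we get
\[
 x_{10}-x_{12}=O(q^{-7})\qquad\text{and}\qquad
 x_5+x_{10}=O(q^{-15/2}).
\]
Since $x_{12}=O(q^{-6})$, we find that $x_5=O(q^{-6})$, and so $x_5=0$
by integrality. It follows that $x_{10}$ and $x_{12}$ are $O(q^{-7})$.
Now $(R_6)$ gives $x_6=O(q^{-7})$, so $x_6=0$. From $(R_3)$, from the
difference of $(R_1)$ and $(R_2)$, and from $(R_4)$, we obtain
\[
 x_9=O(q^{-7}),\qquad x_7=O(q^{-11/2}),\qquad x_8=-x_4+O(q^{-7}).
\]
The last estimate shows that $c=O(1)$, and that the number
$y=x_8+x_4^2/2$ satisfies $|y|\ge q^{-4}/2$.

Modulo $T^{11}$ we have
\[
 L_B-L_A\equiv L_A\cdot
   \bigl(x_4T^4+x_7T^7+yT^8+x_9T^9+x_{10}T^{10}\bigr).
\]
Hence $d_5=a_1x_4$, $d_6=a_2x_4=O(q^{-5})$, and $d_7=O(q^{-11/2})$,
while
\begin{align}
 d_9   &=a_5x_4+a_2x_7+a_1y+x_9=a_1y+O(q^{-13/2}),\notag\\
 d_{10}&=a_6x_4+a_3x_7+a_2y+a_1x_9+x_{10}=a_2y+O(q^{-7}).\label{E:d10}
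\end{align}
But $d_9=d_7/q$ and $d_{10}=d_6/q^2$, so $a_1=O(q^{-5/2})$ and
$a_2=O(q^{-3})$. Since $qa_1$ and $q^2a_2$ are integers, we must have
$a_1=a_2=0$. In particular, $d_5=d_6=d_{10}=0$.

We now know that $h_B-h_A=cC_4+uC_1+v$ for some integers $u$ and $v$.
This expression vanishes at $T=1$ and at $T=-1$, so it is equal to $cE$,
where
\[ E=C_4-q^4-1 . \]
Write $h_A=M-cE/2$ and $h_B=M+cE/2$, with
\[ M=C_8+m_3C_5+m_4C_4+m_5C_3+m_6C_2+m_7C_1+m_8 . \]
Here $m_n=O(q^{n/2})$ and $2m_n\in\ZZ$ for all $n$, and
$m_n=q^na_n\in\ZZ$ unless $n$ is $4$ or $8$.

The absolute values of $h_A$ and $h_B$ agree at $\omega$ and at
$-\omega$, and $E$ is an even function of $T$. So
$\Real\bigl(\overline{E(\omega)}M(\pm\omega)\bigr)=0$ for both signs,
which gives one equation for the odd part of $M$ and one for the even
part. The real-linear function
$z\mapsto\frac23\Real\bigl(\overline{E(\omega)}z\bigr)$ takes $1$,
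$\omega$, and $\omega^2$ to $-(1+q^4)$, $1$, and $q^4$, respectively.
The two equations are therefore
\begin{align}
 (q^4+q^5)m_3-(1+q^4)(1+q^3)m_5+(1+q^5)m_7&=0,\label{E:odd}\\
 q^4+q^8+(1+q^8)m_4+(q^2+q^4)m_6-(1+q^4)m_8&=0.\label{E:even}
\end{align}

Equation~\eqref{E:odd} shows that $m_5=O(q^{3/2})$. Multiplying it by
$-q(1+q)$ and reducing modulo $1+q^5$, we find that
\[ (1+q)^2m_3-(q^3-q^2+2)m_5\equiv0 \pmod{1+q^5}. \]
The left side is $O(q^{9/2})$, so it is zero, and after dividing by
$1+q$ we have
\[ (1+q)m_3=(q^2-2q+2)m_5 . \]
The greatest common divisor of $1+q$ and $q^2-2q+2$ divides $5$, so
$q^2-2q+2$ divides $5m_3$. As $m_3=O(q^{3/2})$, we conclude that
$m_3=0$, and then that $m_5=m_7=0$. Thus $f_A$ and $f_B$ are even
polynomials, and $x_n=0$ for all odd $n$.

It now follows from $(R_5)$ that $x_{10}=O(q^{-10})$, and
from~\eqref{E:d10} that $a_6x_4=-x_{10}$. Therefore $m_6=O(1)$.
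Equation~\eqref{E:even} shows that $m_4=O(1)$ as well. If we
double~\eqref{E:even} and reduce modulo $1+q^4$, we get
\[ 4m_4+2(q^2-1)m_6\equiv0\pmod{1+q^4}, \]
which for large $q$ forces $m_4=m_6=0$. Then~\eqref{E:even} gives
$m_8=q^4$.

Since $m_4=0$ and $h_A$ has integer coefficients, $b=|c|/2$ is a
positive integer. One of $h_A$ and $h_B$ is equal to
\[ C_8+q^4-bE=C_4^2-bC_4+(b-1)q^4+b . \]
As a quadratic polynomial in $C_4$ this has discriminant
$b^2-4b-4(b-1)q^4$, which is negative because $b\ge1$ and $b=O(1)$. But
$C_4$ takes real values on the circle $|T|=\sqrt q$, so this Laurent
polynomial has no zeros on that circle. This contradiction proves the
proposition.
\end{proof}

\section{Isogeny classes with the same point counts}
\label{S:examples}

Our lower bounds for $N(g)$ come from the following examples. Set
\begin{align*}
 D  &=C_2-q^2-1,\\
 M_4&=C_4-C_2-(q+1)C_1-(q+1),\\
 M_7&=C_7-C_5+C_4+qC_3+(q^2+2)C_2+(q^2+1)C_1+3q^2+1 .
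\end{align*}

\begin{proposition}
\label{P:examples}
Let $q$ be a prime power.
\begin{itemize}
\item[(a)] If $q$ is a prime and $q\ge11$, then $T^4(M_4+D)$ and
           $T^4(M_4-D)$ are the Weil polynomials of two non-isogenous
           abelian fourfolds over $\Fq$ with the same first three point
           counts.
\item[(b)] If $q\ge9$, then $T^7(M_7+qD)$ and $T^7(M_7-qD)$ are the Weil
           polynomials of two non-isogenous abelian sevenfolds over
           $\Fq$ with the same first four point counts.
\end{itemize}
\end{proposition}

\begin{remark}
The existence of fourfolds as in~(a) was proved by Chidambaram and
Keller~\cite{CK}. We include this case because the same calculation
gives it, and because it makes our determination of $N(5)$ and $N(6)$
self-contained.
\end{remark}

To recognize Weil polynomials we use a standard criterion; the condition
on the coefficients is taken from DiPippo and Howe~\cite{DH}.

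\begin{lemma}
\label{L:Weil}
Let $h$ be a Laurent polynomial of the form~\eqref{E:h}, with integers
$b_n$ that satisfy
\begin{equation}
\label{E:small}
 \sum_{n=1}^{g-1}\frac{|b_n|}{q^{n/2}}+\frac{|b_g|}{2q^{g/2}}<1 .
\end{equation}
If $q$ is prime, or if $b_g$ is coprime to $q$, then $T^gh$ is the Weil
polynomial of a $g$-dimensional abelian variety over $\Fq$.
\end{lemma}

\begin{proof}
The function $h(\sqrt q\,e^{i\theta})/(2q^{g/2})$ is real, and it
differs from $\cos g\theta$ by less than~$1$. It therefore changes sign
on each interval $[j\pi/g,(j+1)\pi/g]$ with $0\le j<g$. So the $2g$
roots of $T^gh$ are distinct and nonreal, and they have absolute value
$\sqrt q$.

Let $\alpha$ be one of these roots, and let $p$ be the characteristic of
$\Fq$. The Honda--Tate theorem~\cite[Th\'eor\`eme~1]{Tate1968} says that
the minimal polynomial of $\alpha$ is the Weil polynomial of an abelian
variety over $\Fq$ provided that
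\[ \frac{w(\alpha)}{w(q)}\,[\QQ(\alpha)_w:\QQ_p] \]
is an integer for every place $w$ of $\QQ(\alpha)$ over $p$. This holds
if $q=p$, because the ramification index of $w$ divides its local
degree. If $b_g$ is coprime to $q$, then $g$ of the roots of $T^gh$ are
$p$-adic units and the other $g$ are $q$ times units, so
$w(\alpha)/w(q)$ is $0$ or $1$. In both cases, the product of the
varieties attached to the irreducible factors of $T^gh$ has the required
Weil polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:examples}}]
For $M_4+D$ and $M_4-D$, the left side of~\eqref{E:small} is equal to
\[
 \frac{q+1}{q^{3/2}}+\frac{q^2+q+2}{2q^2}
 \qquad\text{and}\qquad
 \frac{q+1}{q^{3/2}}+\frac{q+3}{2q},
\]
respectively. These are decreasing functions of $q$, and both are less
than $0.97$ at $q=11$. For $M_7\pm qD$, the left side
of~\eqref{E:small} is at most
\[
 \frac2q+\frac1{q^{3/2}}+\frac{q^2+q+2}{q^{5/2}}
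   +\frac{q^2+1}{q^3}+\frac{q^3+3q^2+q+1}{2q^{7/2}},
\]
which is decreasing and is less than $0.98$ at $q=9$. For these last two
polynomials we also have $b_7\equiv1\bmod q$. Lemma~\ref{L:Weil} shows
that the abelian varieties in the proposition exist. The two varieties
in each pair have different Weil polynomials, so they are not isogenous.

It remains to compare the values listed in~\eqref{E:values}. The first
two agree in each pair, because $D(1)=D(-1)=0$.

For the third, let
$\lambda(h)=\frac23\Real\bigl(\overline{D(\omega)}\,h(\omega)\bigr)$. We
must show that $\lambda(M_4)=\lambda(M_7)=0$. We have
$\overline{D(\omega)}=(\omega-1)+q^2(\omega^2-1)$, so $\lambda$ takes
$1$, $T$, and $T^2$ to $-(1+q^2)$, $q^2$, and $1$, respectively. Hence
\[
 \lambda(C_j)=
 \begin{cases}
  -(1+q^2)(1+q^j) & \text{if $j\equiv0\bmod3$,}\\
  q^2+q^j         & \text{if $j\equiv1\bmod3$,}\\
  1+q^{j+2}       & \text{if $j\equiv2\bmod3$.}
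 \end{cases}
\]
We find that
\begin{align*}
 \lambda(M_4)&=(q^2+q^4)-(1+q^4)-(q+1)(q^2+q)+(q+1)(1+q^2)=0,\\
 \lambda(M_7)&=(q^2+q^7)-(1+q^7)+(q^2+q^4)-q(1+q^2)(1+q^3)\\
   &\qquad+(q^2+2)(1+q^4)+(q^2+1)(q^2+q)-(3q^2+1)(1+q^2)=0 .
\end{align*}
This proves~(a).

For~(b) we must also compare absolute values at $T=i$. The number
$D(i)=-2(q^2+1)$ is real, and $C_j(i)$ is purely imaginary when $j$ is
odd. So it is enough to note that
\[
 \Real M_7(i)=(1+q^4)-(q^2+2)(1+q^2)+3q^2+1=0 . \qedhere
\]
\end{proof}

\section{New values and bounds for $N(g)$}
\label{S:results}

We can now answer the question of Chidambaram and Keller about
dimensions $5$ and $6$.

\begin{theorem}
\label{T:values}
We have $N(5)=N(6)=4$, $N(7)=5$, and $5\le N(8)\le6$.
\end{theorem}

\begin{proof}
Theorem~\ref{T:general}(b) applies to the pairs $(K,g)=(4,5)$, $(4,6)$,
and $(5,7)$, so $N(5)\le4$, $N(6)\le4$, and $N(7)\le5$.
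Proposition~\ref{P:eight} says that $N(8)\le6$.

Proposition~\ref{P:examples} shows that $N(4)\ge4$ and $N(7)\ge5$. As is
observed in~\cite{CK}, the function $N$ is nondecreasing: multiplying
two non-isogenous varieties by the same elliptic curve leaves them
non-isogenous and preserves every equality between their point counts.
The remaining lower bounds follow.
\end{proof}

In higher dimensions we obtain the following.

\begin{theorem}
\label{T:large}
The function $N$ has the following properties\textup{:}
\begin{itemize}
\item[(a)] If $g$ is not a power of $2$, then $N(g)\le g-1$.
\item[(b)] For every positive integer $t$, the set of $g$ for which
           $N(g)\le g-t$ has density~$1$.
\item[(c)] The ratio $(g-N(g))/\log g$ is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t$ be a positive integer. Theorem~\ref{T:general}(b) shows that
$N(g)\le g-t$ whenever $g\ge t^2+t$ and the interval $(g-t,g]$ contains
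at most one prime and no power of $2$. Taking $t=1$ gives~(a).
Statement~(b) follows because the primes and the powers of $2$ form a
set of density $0$.

For~(c), fix $\gamma>0$. Westzynthius~\cite{West} proved that the ratio
of the gap following a prime $\ell$ to $\log\ell$ is unbounded. So there
are arbitrarily large primes $\ell$ that are followed by $2t$
consecutive composite numbers, where $t=\lceil\gamma\log\ell\rceil$.
When $\ell$ is large, at most one of these composite numbers is a power
of $2$. Hence $N(g)\le g-t$ either for $g=\ell+t$ or for $g=\ell+2t$.
Since $\gamma$ was arbitrary, (c) follows.
\end{proof}

\begin{remark}
Our method does not decide whether $N(g)/g$ has a limit. If $(K,g]$
contains two primes $\ell$ and $\ell'$, then among the relations
$(R_1),\ldots,(R_K)$ the unknowns $x_\ell$ and $x_{\ell'}$ appear only
in the first, and there they can cancel. The sevenfolds of
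Proposition~\ref{P:examples}(b) show that this cancellation really
occurs when $K=4$ and $\{\ell,\ell'\}=\{5,7\}$. We do not know whether
it occurs for large $K$.
\end{remark}

\end{document}
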